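\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Monomial disks in the universal covering\\ of a 1-convex surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Col\c toiu and Joi\c ta: the discrete disk
property can fail on the universal covering of a 1-convex surface. The surface is
a bidisk with its two faces glued together, and the disks are given by monomials.
\end{abstract}

\section{Introduction}

Shafarevich asked whether universal coverings of projective manifolds are
holomorphically convex; a two-dimensional counterexample has recently been announced
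in \cite{OA}. For coverings of 1-convex surfaces holomorphic convexity has long been
known to fail, and one looks for weaker properties that survive.

Let $\tilde X$ be a covering of a 1-convex surface. Col\c toiu \cite{Co} showed that
$\tilde X$ is an increasing union of strongly pseudoconvex domains, so the continuity
principle holds in $\tilde X$ for continuous families of disks. The version for
\emph{sequences} of disks is called the discrete disk property. Col\c toiu and
Joi\c ta proved in \cite{CJ1} that it holds unless $\tilde X$ contains an infinite
Nori string of rational curves, that is, a connected non-compact curve all of whose
irreducible components are compact and rational. In \cite{CJ2} they constructed a
universal covering for which it fails. Their disks are built from recursively defined
polynomials, and a series of estimates, based on Rouch\'e's theorem and on a
divisibility lemma, is needed to keep them inside the surface. We know of no other
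proof of their theorem.

Our purpose is to prove the same theorem without blow-ups, auxiliary polynomials or
these estimates. The surface we use is classical. It is Hirzebruch's resolution of a
Hilbert modular cusp for $\mathbb{Q}(\sqrt5)$, and the gluing map and the exhaustion
function below come from that theory (see \cite[\S 2]{Hi}). We construct it from the
beginning. Monomial disks already appear in the informal discussion in \cite{CJ2}, for
a model that does not cover a 1-convex surface, and reaching a fixed point along a
one-parameter subgroup is a standard device of toric geometry (see \cite[\S 2.3]{Fu}).
Our contribution is the observation that on Hirzebruch's surface such disks suffice.

\section{Preliminaries}

We write $\Delta_r=\{\lambda\in\C:|\lambda|<r\}$, $\Delta=\Delta_1$ and
$S^1=\partial\Delta$. The origin of $\C^2$ is denoted by $o$, and $T$ is the
multiplicative group $\C^*\times\C^*$. The following notion is due to \cite{CJ1}.

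\begin{df}\label{ddp}
Let $Y$ be a complex space. Consider sequences of holomorphic maps $g_n:U\to Y$, where
$U\subset\C$ is open and contains $\Delta_{1+\epsilon}$ for some $\epsilon>0$, such that
\begin{itemize}
\item[{\rm a)}] the sets $g_n(\Delta_{1+\epsilon}\setminus\Delta)$ lie in one compact
subset of $Y$;
\item[{\rm b)}] the restrictions $g_n|_{S^1}$ converge uniformly to a continuous map
$S^1\to Y$.
\end{itemize}
The space $Y$ has the discrete disk property if, for every such sequence, the sets
$g_n(\overline\Delta)$ lie in one compact subset of $Y$.
\end{df}

A 1-convex manifold is a complex manifold obtained from a Stein space by a proper
modification at finitely many points. We use the standard criterion of Grauert
\cite{Gr} and Narasimhan \cite{Na}, whose hypothesis is often taken as the definition
of 1-convexity.

\begin{teo}\label{levi}
A complex manifold is 1-convex if it has a continuous real-valued exhaustion function
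which is smooth and strictly plurisubharmonic outside a compact set.
\end{teo}

\section{The Results}

\begin{teo}[Col\c toiu--Joi\c ta \cite{CJ2}]\label{main}
There is a 1-convex surface $X$ such that the discrete disk property fails on the
universal covering of $X$.
\end{teo}

Here is the idea. The covering will be an infinite chain of bidisks, each attached to
the next by a monomial map. Take a line through the center of the $n$-th bidisk. In the
coordinates of the $0$-th bidisk it has the form
$\lambda\mapsto(\e\lambda^a,\e\lambda^b)$, with integers $a,b$ depending only on $n$.
However large $|a|$ and $|b|$ are, a small $\e$ brings the whole annulus
$1\leq|\lambda|\leq2$ close to the center of the $0$-th bidisk, while $\lambda=0$
still goes to the center of the $n$-th one.

In \cite{CJ2} one starts from a chain of $(-2)$-curves and makes them $(-3)$-curves by
blowing up points that are not fixed by the torus. Monomial disks then leave the
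surface. We put the exponent $3$ in the gluing map instead, so that all changes of
coordinates remain monomial.

\medskip\noindent
{\bf Step 1.} We construct a 1-convex surface $X$ and a covering $p:\tilde X\to X$.

Let
$$B=(\overline\Delta\times\overline\Delta)\setminus(S^1\times S^1),\qquad
B^+=\Delta\times S^1,\qquad B^-=S^1\times\Delta .$$
Then $B$ is a manifold with boundary, and the faces $B^+$ and $B^-$ are its two boundary
components. The map
$$F(x,y)=(y^{-1},\,xy^3)$$
is a biholomorphism $\C\times\C^*\to\C^*\times\C$, with inverse
$(x,y)\mapsto(x^3y,\,x^{-1})$, and it restricts to a group automorphism of $T$. It maps
$B^+$ onto $B^-$, and it takes the outer side $|y|>1$ of $B^+$ to the inner side
$|x|<1$ of $B^-$.

Let $X$ be obtained from $B$ by identifying $z$ with $F(z)$ for all $z\in B^+$. Let
$\tilde X$ be obtained from $B\times\Z$ by identifying $(z,k)$ with $(F(z),k+1)$ for all
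$z\in B^+$ and $k\in\Z$. The class of $(z,k)$ is written $[z,k]$. Both spaces result
from gluing whole boundary components in pairs, so they are Hausdorff manifolds, and
both are connected. As charts of $\tilde X$ we take the maps $z\mapsto[z,k]$ on
$\Delta\times\Delta$ and the maps
\begin{equation}\label{seam}
z=(x,y)\longmapsto
\begin{cases}
[z,k]&\text{if }|y|\leq1,\\
[F(z),k+1]&\text{if }|y|\geq1,
\end{cases}
\end{equation}
on small balls centered at points of $B^+$. Forgetting the integer gives charts of $X$.
Every change of charts is locally the identity or $F^{\pm1}$. Thus $X$ and $\tilde X$
are complex surfaces, and the map $p:\tilde X\to X$ that forgets the integer is a
holomorphic covering.

Let $\omega>1$ be the number with $\omega+\omega^{-1}=3$. On $T$ consider the
pluriharmonic functions
$$u=-\log\big(|x|^\omega|y|\big),\qquad v=-\log\big(|x|\,|y|^\omega\big).$$
Since $3-\omega=\omega^{-1}$ and $3\omega-1=\omega^2$, we have
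\begin{equation}\label{eigen}
u\circ F=\omega^{-1}u,\qquad v\circ F=\omega v.
\end{equation}
Hence the open set $\Omega=\{z\in T:u(z)>0,\ v(z)>0\}$, which contains $B\cap T$, and
the function $\varphi=1/(uv)$ on $\Omega$ are invariant under $F$ and $F^{-1}$.

\begin{lem}\label{convex}
The surface $X$ is 1-convex.
\end{lem}

\begin{proof}
On $B\cap T$, with $m=\min(|x|,|y|)<1$, both $u$ and $v$ lie between $\log(1/m)$ and
$(\omega+1)\log(1/m)$. So $\varphi\to0$ as $m\to0$, and $\varphi\to\infty$ as $m\to1$,
that is, as $(x,y)$ approaches $S^1\times S^1$. Extended by $0$ on $\{xy=0\}$, the
function $\varphi$ is therefore a continuous exhaustion of $B$. By invariance it
descends to a continuous exhaustion of $X$, still denoted by $\varphi$.

Its zero set $C$ is compact, and outside $C$ it equals $1/(uv)$ in every chart. We have
$$i\partial\bar\partial\log\varphi
=\frac{i\,\partial u\wedge\bar\partial u}{u^2}
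+\frac{i\,\partial v\wedge\bar\partial v}{v^2}>0,$$
because $-2\partial u=\omega\,dx/x+dy/y$ and $-2\partial v=dx/x+\omega\,dy/y$ are
linearly independent. Thus $\log\varphi$, and with it $\varphi$, is smooth and strictly
plurisubharmonic on $X\setminus C$, and Theorem \ref{levi} applies.
\end{proof}

\medskip\noindent
{\bf Step 2.} We construct disks that violate the discrete disk property in $\tilde X$.

First we extend the coordinates of the $0$-th bidisk to all of $\Omega$.

\begin{lem}\label{unfold}
There is a holomorphic map $\Phi:\Omega\to\tilde X$ such that $\Phi(z)=[F^k(z),k]$
whenever $k\in\Z$ and $F^k(z)\in B$.
\end{lem}

\begin{proof}
We have $\omega v-u=(1-\omega^2)\log|y|$ and $\omega u-v=(1-\omega^2)\log|x|$. So a point
of $\Omega$ lies in $B$ exactly when $\omega^{-1}\leq v/u\leq\omega$, the two endpoints
corresponding to $B^+$ and $B^-$. By (\ref{eigen}), $F$ multiplies $v/u$ by $\omega^2$.
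For $z\in\Omega$ there are thus two possibilities. Either exactly one iterate $F^k(z)$
is in $B$, and it is an interior point; or exactly two are, $F^k(z)\in B^+$ and
$F^{k+1}(z)\in B^-$, and then $[F^k(z),k]=[F^{k+1}(z),k+1]$. Hence $\Phi$ is well
defined. Near $z$ it is $F^k$ followed by a chart (the chart (\ref{seam}) in the second
case), so it is holomorphic.
\end{proof}

Fix $n\geq1$. Since $F^{-1}$ is monomial, there are integers $a_n,b_n$ with
$F^{-n}(\lambda,\lambda)=(\lambda^{a_n},\lambda^{b_n})$. Define $f_n:\C^*\to T$ by
$$f_n(\lambda)=(\e_n\lambda^{a_n},\,\e_n\lambda^{b_n}),$$
where $\e_n>0$ is so small that
\begin{equation}\label{small}
f_n(\lambda)\in\Delta_{2^{-n}}\times\Delta_{2^{-n}}\qquad\text{for }1\leq|\lambda|\leq2.
\end{equation}
As $F^n$ is a group homomorphism,
\begin{equation}\label{line}
F^n(f_n(\lambda))=\lambda q_n,\qquad\text{where }q_n=F^n(\e_n,\e_n).
\end{equation}

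We claim that $f_n(\lambda)\in\Omega$ for $0<|\lambda|\leq2$. For $|\lambda|\geq1$ this
follows from (\ref{small}). In particular $q_n=F^n(f_n(1))\in\Omega$. Multiplying a point
by a scalar $\lambda$ with $0<|\lambda|<1$ increases both $u$ and $v$. For such $\lambda$
we therefore have $\lambda q_n\in\Omega$, and so
$f_n(\lambda)=F^{-n}(\lambda q_n)\in\Omega$.

Hence $g_n=\Phi\circ f_n$ is holomorphic on $\Delta_2\setminus\{0\}$. By Lemma
\ref{unfold}, together with (\ref{small}) and (\ref{line}),
$$g_n(\lambda)=[f_n(\lambda),0]\quad\text{for }1\leq|\lambda|<2,\qquad
g_n(\lambda)=[\lambda q_n,n]\quad\text{for small }\lambda\neq0.$$
The second formula extends $g_n$ to a holomorphic map $\Delta_2\to\tilde X$ with
$g_n(0)=[o,n]$.

By the first formula and (\ref{small}), the sets $g_n(\Delta_2\setminus\Delta)$ lie in
the compact set $\{[z,0]:z\in\overline\Delta_{1/2}\times\overline\Delta_{1/2}\}$, and
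$g_n\to[o,0]$ uniformly on $\Delta_2\setminus\Delta$. So conditions a) and b) of
Definition \ref{ddp} hold, with $U=\Delta_2$ and $\epsilon=1$. But the centers
$g_n(0)=[o,n]$ are distinct points of one fiber of $p$, which is closed and discrete. No
compact subset of $\tilde X$ contains them all. Thus $\tilde X$ does not have the
discrete disk property.

\medskip\noindent
{\bf Step 3.} We check that $p$ is the universal covering.

The set $B$ is convex, hence simply connected. In $\tilde X$ consecutive copies of $B$
meet along a connected boundary component, and other copies are disjoint. By van Kampen's
theorem the union of finitely many consecutive copies is simply connected. Every loop
lies in such a union, so $\tilde X$ is simply connected. This completes the proof of
Theorem \ref{main}.\hfill$\Box$

\medskip\noindent
{\bf Remarks.} 1) The disk $\{0\}\times\overline\Delta$ in the $k$-th copy of $B$ and the
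disk $\overline\Delta\times\{0\}$ in the next copy form a curve isomorphic to $\p^1$.
These curves make up $p^{-1}(C)$, which is the infinite Nori string required by
\cite{CJ1}. The exceptional set $C$ is a rational curve with one node.

\smallskip\noindent
2) The boundaries $g_n(S^1)$ stay in a compact set and the disks $g_n(\overline\Delta)$
do not. So $\tilde X$ is not $p_5$-convex in the sense of Docquier and Grauert \cite{DG}.

\smallskip\noindent
3) As in \cite{CJ2}, the surface can be shrunk at will: the discrete disk property fails
on the universal covering of every connected open neighborhood $W$ of $C$. Indeed,
$\varphi\circ p\circ g_n\leq(n\log2)^{-2}$ on $\Delta_2\setminus\Delta$ by
(\ref{small}), and also on $\Delta$, since $\varphi(\lambda q_n)\leq\varphi(q_n)$ for
$0<|\lambda|<1$. As $\varphi$ is an exhaustion with zero set $C$, the maps $g_n$ take
values in $p^{-1}(W)$ for large $n$. This set is connected, because $W$ and $p^{-1}(C)$
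are, so it has the same universal covering as $W$. For large $n$, lift $g_n$ to that
covering so that the connected set $\Delta_2\setminus\Delta$ goes into one fixed sheet
over a small bidisk around $[o,0]$. The lifts satisfy a) and b), and their centers lie in
no compact set, since they project to the points $[o,n]$.

\end{document}
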